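\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\superN}{\mathcal{N}}
\newcommand{\Integers}{\mathbb{Z}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\grp}[1]{\mathrm{#1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\half}{\tfrac12}
\newcommand{\tp}{^{\mathsf{T}}}

\begin{document}

\begin{center}
{\Large\bfseries\boldmath
The Exact Slope for $\Integers_S$ Orbifolds\\
of $\superN=4$ Super Yang-Mills Theory\par}
\vspace{6mm}
Claude. Autonomous unpublished manuscript
\vspace{8mm}

\textbf{Abstract}\vspace{3mm}

\begin{minipage}{13cm}
The Bethe ansatz for orbifolds of $\superN=4$ SYM omits wrapping
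interactions. We sum all of them for the $\alg{sl}(2)$ operators in a
twisted sector, to first order in the spin, by solving the twisted quantum
spectral curve. The result holds for any coupling, any twist angle and any
length $L\geq2$. It is Basso's slope function with the Bessel functions
replaced by correlators of a twisted Wilson loop and a twisted chiral
primary. It agrees with the known wrapping corrections at weak coupling and
with one-loop string theory. At strong coupling it exceeds the Bethe ansatz
prediction by the factor $L/(L-1)$.
\end{minipage}
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Orbifolds of $\superN=4$ Super Yang-Mills (SYM) theory \cite{KS,LNV} have
less supersymmetry than their parent but share its planar integrability.
Beisert and Roiban \cite{BR} found the all-loop Bethe equations for the
twisted sectors of abelian orbifolds, and Solovyov \cite{Solovyov} treated
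non-abelian groups. These equations are asymptotic: they fail once the
interactions wrap around the operator. Wrapping corrections have since been
computed at low orders from the twisted Y-system and thermodynamic Bethe
ansatz \cite{GL,AdLvT,dLL,dLvT,BM}. The exact problem has been formulated as
a twisted version \cite{KLV,Skrzypek} of the quantum spectral curve (QSC)
\cite{GKLV}, which can be solved perturbatively for individual states
\cite{MW}. We do not know of a closed formula in the literature which
includes all wrapping orders for a twisted anomalous dimension in a
supersymmetric orbifold.

In the parent theory a closed formula is available at small spin. The lowest
operator made of $L$ scalars and $M$ light-cone derivatives has the
anomalous dimension \cite{Basso,Basso2,Gromov}
\begin{equation}\label{eq:Basso}
\delta D=M\sigma^0_L+O(M^2),\qquad
\sigma_L^0=\frac{\sqrt\lambda}{L}\,
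\frac{I_{L+1}(\sqrt\lambda)}{I_L(\sqrt\lambda)}\,.
\end{equation}
This slope receives no wrapping corrections \cite{GLSV}. In twisted models
it has been studied with wrapping neglected \cite{Kim}. For the twisted
operators considered here, the equations of \cite{BR} simply return
\eqref{eq:Basso}.

In this paper we show that wrapping does contribute to the slope in a
twisted sector, and we compute its full contribution. The result is
\begin{equation}\label{eq:Main}
\boxed{\;\sigma_L=\frac{\sqrt\lambda}{L}\,\frac{\cI_{L+1}}{\cI_L}\,,\qquad
\cI_n=\sum_{k=n,n+2,\ldots}
\bigl[(1+K_{(n)})^{-1}\bigr]_{nk}\sqrt{\frac kn}\;I_k(\sqrt\lambda)\;}
\end{equation}
for all $L\geq2$. Here $K_{(n)}$ is the explicit matrix \eqref{eq:K},
restricted to the indices $n,n+2,\ldots$\,. The same matrix governs the
correlators of protected operators in $\superN=2$ quiver theories. It was
found there by localization \cite{BFGLP,BKT,KT} and later in the hexagon
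approach \cite{FKLS}. According to \eqref{eq:Main} it also determines
unprotected dimensions.

We derive \eqref{eq:Main} by adapting the near-BPS expansion of \cite{GLSV}.
The difference is that half of the functions in the QSC stay finite at zero
spin, so the linearized problem has a non-trivial background. As in
\cite{GLSV}, we take for granted the QSC, its continuation to non-integer
spin, and the existence of an expansion around the BPS state. These inputs
are stated in Sec.~\ref{sec:QSC}. They have not been proved from field
theory, and we therefore test the outcome at weak and strong coupling in
Sec.~\ref{sec:Tests}. We end with the extension to other orbifolds and to
the $\beta$-deformation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted Sectors}

We first specify the operators. We then define the functions in
\eqref{eq:Main} and establish the identities for them that will be needed.

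\subsection{Operators}

Consider the $\superN=2$ orbifold by $\Integers_S$, with $S$ gauge factors
of rank $N$ and equal couplings. We set
$\lambda=g_{\mathrm{YM}}^2N=16\pi^2g^2$. Let $\gamma$ represent the
generator of $\Integers_S$. The group element which defines the $T$-twisted
sector acts on the $\mathbf{4}$ of $\grp{SU}(4)$ as
\begin{equation}\label{eq:Twist}
\diag\bigl(1,1,e^{2\pi i\tau},e^{-2\pi i\tau}\bigr),\qquad
\tau=T/S\in(0,1).
\end{equation}
Our results depend on the twist through $s=\sin^2\pi\tau$ only. Let
$\mathcal{Z}$ be the invariant complex scalar and $\mathcal{D}$ a light-cone
derivative. We study the lowest primary operators of the form
\begin{equation}\label{eq:Op}
\Tr\gamma^T\mathcal{D}^M\mathcal{Z}^L+\ldots,\qquad D=L+M+\delta D .
\end{equation}
For $M=0$ they are protected. The slope is
$\sigma_L=\lim_{M\to0}\delta D/M$, where $\delta D$ is continued from even
$M$. Neither $\mathcal{Z}$ nor $\mathcal{D}$ carries an orbifold weight.
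Hence the twist drops out of the Bethe equations of \cite{BR}, and any
dependence of $\sigma_L$ on $s$ is due to wrapping.

\subsection{The Bessel Matrix}

We abbreviate $J_k=J_k(2gt)$ and $I_k=I_k(\sqrt\lambda)$. For positive
integers $k,l$ of equal parity with $k+l\geq4$ define
\begin{equation}\label{eq:K}
K_{kl}=2(-1)^{(k-l)/2}\sqrt{kl}\int_0^\infty\frac{dt}{t}\,\chi(t)\,J_kJ_l,
\qquad \chi(t)=\frac{s}{\sinh^2(t/2)}\,.
\end{equation}
These entries decay exponentially in $k+l$. To see this, use
$|J_k|\leq(gt)^k/k!$ for $t<1$, and $|J_k|\leq r^{-k}e^{gt(r-1/r)}$ with $r$
slightly above $1$ for $t>1$. The decay justifies the manipulations of
infinite sums below.

For $n\geq2$ let $K_{(n)}$ be the submatrix with $k,l=n,n+2,\ldots$\,. It is
positive because $\chi>0$. Hence $G_n=(1+K_{(n)})^{-1}$ exists for all $g$,
and the entries of $G_n-1$ decay exponentially too. We define $\cI_n$ by
\eqref{eq:Main} and
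\begin{equation}\label{eq:R}
R_n=(G_n)_{nn}=\frac{\det(1+K_{(n+2)})}{\det(1+K_{(n)})}\,,\qquad
\ell_n=n+\half g\partial_g\log R_n .
\end{equation}
For $s=0$ one has $\cI_n=I_n$, $R_n=1$ and $\ell_n=n$.

Both $R_n$ and $\cI_n$ have a meaning in the matrix model obtained by
localization. In the planar limit, its twisted single-trace modes
$\mathcal{P}_k$, $k\geq2$, are Gaussian with covariance $(1+K)^{-1}$. The
chiral primary $\Tr\gamma^T\mathcal{Z}^n$ is represented by the part of
$\mathcal{P}_n$ which is orthogonal to all lower modes \cite{BFGLP,KT}. The
twisted circular Wilson loop is proportional to
$\sum_k\sqrt k\,I_k\mathcal{P}_k$, see \cite{GP,PV}. After the lower modes
are projected out, the modes with $k\geq n$ have covariance $G_n$. Up to
normalization, $R_n$ is therefore the two-point function of the twisted
chiral primary, and $\cI_n$ is its correlator with the twisted Wilson loop.
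Our derivation will not use this interpretation.

\subsection{Recursion Relations}

Let $H_n$ be the closed span of $J_n,J_{n+2},\ldots$ with respect to
\begin{equation}
\langle\varphi,\psi\rangle
=2\int_0^\infty\frac{dt}{t}\,(1+\chi)\,\varphi\,\psi .
\end{equation}
For indices of equal parity $2\int_0^\infty J_kJ_l\,dt/t=\delta_{kl}/k$. So
the functions $b_k=(-1)^{(k-n)/2}\sqrt k\,J_k$ have the Gram matrix
$1+K_{(n)}$. For $n\geq1$ let $\varphi_n$ be the unique element of
$J_n+H_{n+2}$ which is orthogonal to $H_{n+2}$:
\begin{equation}\label{eq:phi}
\sqrt n\,\varphi_n=b_n-\sum_{k,l>n}K_{nk}(G_{n+2})_{kl}\,b_l .
\end{equation}
This makes sense also for $n=1$, as the divergent entry $K_{11}$ does not
occur. The function $\varphi_n$ is entire in $t$, and we set
\begin{equation}\label{eq:Y}
Y_n=i^{-n}\varphi_n(2\pi i)
=I_n-\frac1{\sqrt n}\sum_{k,l>n}K_{nk}(G_{n+2})_{kl}\sqrt l\,I_l .
\end{equation}
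For $n\geq2$, block inversion of $1+K_{(n)}$ gives
\begin{equation}\label{eq:Block}
(G_nb)_n=\sqrt n\,R_n\varphi_n,\qquad
\langle\varphi_n,\varphi_n\rangle=\frac1{nR_n}\,,\qquad
\cI_n=R_nY_n .
\end{equation}

\paragraph{Shifting the index.}
We use the standard argument for orthogonal polynomials. Let $n\geq2$. Since
$kJ_k/(gt)=J_{k-1}+J_{k+1}$, the function $n\varphi_n/(gt)$ lies in
$J_{n-1}+H_{n+1}$. It is orthogonal to $H_{n+3}$, because division by $t$ is
symmetric and maps $H_{n+3}$ into $H_{n+2}$. Therefore
$n\varphi_n/(gt)=\varphi_{n-1}+a_n\varphi_{n+1}$ for some constant $a_n$.
Pairing with $\varphi_{n+1}$ we find
\begin{equation}
\frac{a_n}{(n+1)R_{n+1}}
=\frac n{n+1}\Bigl\langle\frac{(n+1)\varphi_{n+1}}{gt},\varphi_n\Bigr\rangle
=\frac1{(n+1)R_n}\,,
\end{equation}
so that $a_n=R_{n+1}/R_n$. At $t=2\pi i$ the relation becomes
\begin{equation}\label{eq:Rec}
R_nY_{n-1}=\frac{2n}{\sqrt\lambda}\,\cI_n+\cI_{n+1},\qquad n\geq2 .
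\end{equation}
By \eqref{eq:Y}, $Y_n/I_n\to1$ as $n\to\infty$. Running \eqref{eq:Rec}
downwards then shows that all $Y_n$ and $\cI_n$ are positive for $g>0$.

\paragraph{Varying the coupling.}
Fix $n\geq2$ and write $G=G_n$, $K=K_{(n)}$. Iterating the recursion for
Bessel functions gives
\begin{equation}
g\partial_gJ_k=kJ_k+2\sum_{j\geq1}(-1)^j(k+2j)J_{k+2j}.
\end{equation}
Thus $g\partial_gb=Ub$, where $U$ is upper triangular and
$U+U\tp=2vv\tp$ with $v_k=\sqrt k$. It follows that
$g\partial_gK=UK+KU\tp$ and
$g\partial_gG=-GU-U\tp G+2Gvv\tp G$. Hence
\begin{equation}\label{eq:dGb}
(g\partial_g+n)(Gb)_n=2(Gv)_n\,\Psi,\qquad \Psi=v\tp Gb .
\end{equation}
The sum $v\tp b$ telescopes to $gtJ_{n-1}$. So
$\Psi=gtJ_{n-1}+v\tp(G-1)b$, and $\Psi/(gt)$ is a combination of $J_{n-1}$
and an element of $H_{n+1}$. For $k=n+1,n+3,\ldots$ write
$J_k/(gt)=y\tp b$, where $y$ has two non-zero entries. Then
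\begin{equation}
\langle\Psi/(gt),J_k\rangle
=2\int_0^\infty\frac{dt}{t}J_{n-1}J_k+v\tp(G-1)y+v\tp GKy=0 .
\end{equation}
Therefore $\Psi$ is proportional to $t\varphi_{n-1}$. Comparing the
coefficients of $t^n$ fixes the constant in \eqref{eq:dGb}:
\begin{equation}
(g\partial_g+n)(R_n\varphi_n)=\frac{2gt\,\ell_n}{n}\,R_n\varphi_{n-1}.
\end{equation}
We evaluate this at $t=2\pi i$ and use \eqref{eq:Rec} to obtain
\begin{equation}\label{eq:Der}
g\partial_g\log(g^n\cI_n)
=\ell_n\left(2+\frac{\sqrt\lambda}{n}\frac{\cI_{n+1}}{\cI_n}\right).
\end{equation}

Finally we quote one known identity. The determinants
$\mathsf{D}_n=\det(1+K_{(n)})$ obey the Toda-like equation
$\ell_n=n\,\mathsf{D}_{n+1}^2/(\mathsf{D}_n\mathsf{D}_{n+2})$ \cite{BK},
see eq.~(2.20) of \cite{KT}. Together with \eqref{eq:R} it implies
\begin{equation}\label{eq:Toda}
\ell_n\ell_{n+1}=n(n+1)\,R_n/R_{n+1}.
\end{equation}
Only \eqref{eq:Rec} and the positivity of $Y_n$ enter the derivation of
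\eqref{eq:Main}. The last two identities serve to analyze it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral Curve}
\label{sec:QSC}

\subsection{Equations for $\superN=4$ SYM}

The QSC \cite{GKLV} involves functions $\bP_a(u)$ and $\bP^a(u)$,
$a=1,\ldots,4$, whose only singularity is a square-root cut on $[-2g,2g]$.
We write $u=g(x+1/x)$ with $|x|>1$. A tilde denotes continuation through the
cut, $x\mapsto1/x$. There is also an antisymmetric matrix $\mu_{ab}(u)$ of
unit Pfaffian, with cuts on $[-2g,2g]+i\Integers$. None of these functions
has poles, and all are finite at the branch points. They satisfy
\begin{gather}
\tilde\bP_a=\mu_{ab}\bP^b,\qquad \bP_a\bP^a=0,
\label{eq:Pmu1}\\
\mu_{ab}(u+i)=\tilde\mu_{ab}=\mu_{ab}+\bP_a\tilde\bP_b-\bP_b\tilde\bP_a .
\label{eq:Pmu2}
\end{gather}
The conformal charges enter through the four solutions $Q_{a|j}$,
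$j=1,\ldots,4$, of
\begin{equation}\label{eq:Qaj}
Q_{a|j}^+-Q_{a|j}^-=\bP_a\bQ_j,\qquad \bQ_j=-\bP^aQ^\pm_{a|j},
\end{equation}
which are analytic in the upper half-plane and have pure expansions at large
$u$. Here $Q^\pm=Q(u\pm i/2)$. In terms of them
$\mu_{ab}=Q^-_{a|j}Q^-_{b|k}\,\omega^{jk}$, where $\omega^{jk}$ is
antisymmetric and $i$-periodic. Consequently
\begin{equation}\label{eq:Pomega}
\tilde\bP_a=-Q^-_{a|j}\,\omega^{jk}\,\bQ_k .
\end{equation}

For the $\alg{sl}(2)$ states of even spin, $\omega^{12}$ and $\omega^{34}$
tend to constants as $u\to\pm\infty$, and the other independent components
tend to zero. The continuation to non-integer spin is defined by allowing
the single component $\omega^{13}$ to grow like $e^{2\pi|u|}$
\cite{GLSV,GLS,AGS}. We keep this prescription for the orbifold. It refers
only to the conformal indices $j,k$, on which the twist does not act.

\subsection{Orbifolding the Curve}

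The twist leaves the above equations intact and changes only the
asymptotics \cite{KLV}. We split the index $a$ into $\alpha=1,2$ and
$\da=3,4$. We also apply the symmetry $\bP_a\mapsto x^{-L/2}\bP_a$,
$\bP^a\mapsto x^{L/2}\bP^a$ to the usual conventions. For the twist
\eqref{eq:Twist} and the states \eqref{eq:Op}, the rules of \cite{KLV} give
\begin{equation}\label{eq:Asy}
\bP_\alpha\simeq A_\alpha u^{-L_\alpha},\qquad
\bP_3,\bP^4\sim e^{-2\pi\tau u},\qquad
\bP_4,\bP^3\sim e^{2\pi\tau u},\qquad
\bQ_j\simeq B_ju^{\nu_j-1}.
\end{equation}
The functions $\bP^\alpha$ are power-like, and the exponents are
\begin{equation}\label{eq:Exp}
\begin{aligned}
L_\alpha&=(L+1,\ L),\\
\nu_j&=\bigl(L+1+\half\delta D,\ \ L+M+\half\delta D,\ \
1-M-\half\delta D,\ \ 2-\half\delta D\bigr).
\end{aligned}
\end{equation}
Of these six numbers only $\nu_4$ differs from its $\superN=4$ value; the
twist raises it by two.

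We need to read off the charges from $\bP_\alpha$ and $\tilde\bP_\alpha$.
Put $d_{j\alpha}=\nu_j-L_\alpha$. Equation \eqref{eq:Qaj} gives
$Q_{\alpha|j}\simeq A_\alpha B_ju^{d_{j\alpha}}/(id_{j\alpha})$. The pair of
indices $(jk)$ in \eqref{eq:Pomega} thus contributes to $\tilde\bP_\alpha$ a
series with the leading term
\begin{equation}\label{eq:Series}
i\,\omega^{jk}B_jB_k(\nu_k-\nu_j)\,
\frac{A_\alpha}{d_{j\alpha}d_{k\alpha}}\,u^{\nu_j+\nu_k-L_\alpha-1}.
\end{equation}
Three pairs survive at large real $u$. Their leading powers are
\begin{equation}\label{eq:Table}
\begin{array}{c|ccc}
&(12)&(13)&(34)\\\hline
\tilde\bP_1\rule{0pt}{14pt}&u^{L-1+M+\delta D}&u^{-M}&u^{1-L-M-\delta D}\\
\tilde\bP_2&u^{L+M+\delta D}&u^{1-M}&u^{2-L-M-\delta D}
\end{array}
\end{equation}
For $L\geq2$ and small $M$, the pair $(12)$ dominates the part of
$\tilde\bP_\alpha$ which does not grow exponentially. Let $W_\alpha$ be its
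leading coefficient at $u\to+\infty$. Then \eqref{eq:Series} gives the exact
relation
\begin{equation}\label{eq:Charges}
\frac{A_1W_2}{A_2W_1}=\frac{d_{11}d_{21}}{d_{12}d_{22}}
=-\frac{\delta D}{2M+\delta D}\;\frac{2-2M-\delta D}{2+\delta D}\,.
\end{equation}

The exponentially growing parts come from the pair $(13)$ alone. In their
ratio $\omega^{13}$ cancels. The ratio therefore has the same expansion at
both ends of the real axis,
\begin{equation}\label{eq:Ratio}
\frac{\tilde\bP_2^{(13)}}{\tilde\bP_1^{(13)}}
\simeq q_1u+q_0+\ldots,\qquad
q_1=\frac{A_2}{A_1}\,\frac{d_{11}d_{31}}{d_{12}d_{32}}\,.
\end{equation}
Note that $q_1$ contains the small factor $d_{11}=\half\delta D$, while
$d_{12}\to1$ and $d_{32}\to1-L\neq0$ as $M\to0$.

\subsection{Small Spin}

At $M=0$ the state is BPS and the untwisted functions $\bP_\alpha$,
$\bP^\alpha$ vanish. We look for the solution in the form of an expansion
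around this point,
\begin{equation}\label{eq:Scaling}
\bP_\alpha,\ \bP^\alpha,\ \mu_{\alpha\da}=O(\epsilon),\qquad
\epsilon^2\sim M,
\end{equation}
with $A_1$ and $A_2$ non-zero at order $\epsilon$. The other functions take
their vacuum values up to $O(\epsilon^2)$. As in \cite{GLSV}, we assume that
the limit $M\to0$ can be taken in the leading large-$u$ coefficients. The
relation between $\epsilon$ and $M$ is dictated by \eqref{eq:Pmu2} for
$\mu_{12}$, whose power-like part behaves as $u^{M+\delta D}$.

\paragraph{The vacuum.}
At $\epsilon=0$, equations \eqref{eq:Pmu1} and \eqref{eq:Pmu2} imply that
$\mu_{12}$ and $\mu_{34}$ are periodic and free of cuts. As they do not grow
exponentially for a physical state, they are constant. We normalize both to
$1$. Then $\tilde\bP_3=\bP^4$ and $\tilde\bP_4=-\bP^3$. By \eqref{eq:Asy},
$e^{2\pi\tau u}\bP_3$ is analytic and bounded in the whole $x$-plane, hence
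constant. The same applies to $e^{-2\pi\tau u}\bP_4$. The vacuum values
$e_\da$, $e^\da$ of $\bP_\da$, $\bP^\da$ can thus be taken as
\begin{equation}\label{eq:Vac}
e_3=e^4=c\exp(-2\pi\tau u),\qquad e_4=-e^3=c\exp(2\pi\tau u).
\end{equation}
To fix $c$, put $\kappa=e_\da(u)e^\da(u+i)=-2ic^2\sin2\pi\tau$. Equation
\eqref{eq:Qaj} yields
\begin{equation}
\bQ_j(u+i)+\bQ_j(u-i)=(2\cos2\pi\tau-\kappa)\,\bQ_j(u).
\end{equation}
Power-like solutions require $\kappa=-4s$. They are $\bQ_3=1$ and $\bQ_4=u$,
in agreement with \eqref{eq:Exp}. From now on we only use the
properties\footnote{For $\tau=1/2$ the two twist eigenvalues coincide, and
\eqref{eq:Vac} is replaced by $e_3=e^4=c\exp(-\pi u)$,
$e_4=-e^3=cu\exp(\pi u)$ with $c^2=4i$. These functions obey \eqref{eq:e}
with $s=1$.}
\begin{equation}\label{eq:e}
\begin{gathered}
e_\da(u)\,e^\da(u)=0,\qquad e_\da(u)\,e^\da(u\pm i)=\mp4s,\\
e^\da(u+i)+e^\da(u-i)=(2-4s)\,e^\da(u).
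\end{gathered}
\end{equation}

\paragraph{Fluctuations.}
At order $\epsilon$ the two values of $\alpha$ obey the same equations, so
we suppress this index. Write $f=\bP_\alpha$ and $m_\da=\mu_{\alpha\da}$.
Let $h=\bP^2$ for $\alpha=1$ and $h=-\bP^1$ for $\alpha=2$. Then
\eqref{eq:Pmu1} and \eqref{eq:Pmu2} become
\begin{gather}
\tilde f=h+F,\qquad F=m_\da e^\da,
\label{eq:Lin1}\\
m_\da(u+i)=\tilde m_\da=m_\da+e_\da\,(f-\tilde f).
\label{eq:Lin2}
\end{gather}
We now eliminate $h$ and $m_\da$.

Contracting \eqref{eq:Lin2} with $e^\da(u)$ shows that $\tilde F=F$, and
also that $F(u-i)=m_\da(u)e^\da(u-i)$. The first statement and
\eqref{eq:Lin1} imply that $p=f+h$ has no cut. Being power-like, $p$ is a
polynomial. Contracting \eqref{eq:Lin2} with $e^\da(u+i)$ gives
\begin{equation}
F(u+i)=m_\da(u)e^\da(u+i)-4s(f-\tilde f).
\end{equation}
We add $F(u-i)$ and use \eqref{eq:e} and \eqref{eq:Lin1} to find
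\begin{equation}\label{eq:Box}
\nabla^2F:=F(u+i)-2F(u)+F(u-i)=4s\,(p-2f).
\end{equation}
Finally, contracting \eqref{eq:Lin2} with $e^\da(u-i)$ shows that
$F(u-i)+4sf(u)$ has no cut on the real axis.

These conditions determine all the cuts of $F$. Define
\begin{equation}
X(u)=\sum_{n\neq0}|n|\,\bigl(f(u+in)-f(in)\bigr).
\end{equation}
The sum converges because $f=O(u^{-2})$. It grows at most logarithmically
along the real axis, and $\nabla^2X=2f$. The function $E=F+4sX$ has no cuts
at $\mathrm{Im}\,u=0$ and $\mathrm{Im}\,u=-1$, and it obeys
$\nabla^2E=4sp$. It is therefore entire. Inserting $F=E-4sX$ and $h=p-f$
into \eqref{eq:Lin1}, we arrive at a closed equation for $f$,
\begin{equation}\label{eq:Master}
f(u)+\tilde f(u)+4s\sum_{n\neq0}|n|\,\bigl(f(u+in)-f(in)\bigr)=V(u).
\end{equation}
Here $V=p+E$ is entire and $\nabla^2V$ is a polynomial.

It follows that $V$ is a polynomial plus $p_0(u)+u\,p_1(u)$, where $p_0,p_1$
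are entire and $i$-periodic. By \eqref{eq:Master}, $V$ has the same growth
as $\tilde f$ up to a logarithm. So only the harmonics $\exp(\pm2\pi u)$ can
occur. Terms $u\exp(\pm2\pi u)$ are excluded by \eqref{eq:Table} for
$\alpha=1$, and by $q_1\to0$ in \eqref{eq:Ratio} for $\alpha=2$. Restoring
the index $\alpha$ we have
\begin{equation}\label{eq:V}
V_1=\Omega(u)+W_1u^{L-1}+\ldots,\qquad
V_2=q_0\,\Omega(u)+W_2u^L+\ldots .
\end{equation}
The dots stand for polynomials of lower degree, and
$\Omega=C_+\exp(2\pi u)+C_-\exp(-2\pi u)$.

\subsection{Energies}

To solve \eqref{eq:Master} we expand it on the circle $|x|=1$. Let
$f=\sum_kc_kx^{-k}$ and $V=V_{[0]}+\sum_{l\geq1}V_{[l]}(x^l+x^{-l})$. We use
the standard formulas
\begin{equation}
x(u)^{-k}=k(\mp i)^k\int_0^\infty\frac{dt}{t}\,J_k\,e^{\pm iut}
\quad(\pm\mathrm{Im}\,u>0),\qquad
e^{\pm iut}=\sum_{l\in\Integers}(\pm i)^lJ_l\,x^l,
\end{equation}
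together with $4s\sum_{n\geq1}ne^{-nt}=\chi(t)$. For $f=x^{-k}$, the terms
with $n>0$ and $n<0$ give the coefficient of $x^l$ in $4sX$ as
\begin{equation}
k\,(i^{l-k}+i^{k-l})\int_0^\infty\frac{dt}{t}\,\chi\,J_kJ_l,\qquad l\geq1 .
\end{equation}
It vanishes for odd $l-k$, so even and odd modes decouple. Equation
\eqref{eq:Master} turns into
\begin{equation}\label{eq:Modes}
\sqrt l\,c_l+\sum_kK_{lk}\sqrt k\,c_k=\sqrt l\,V_{[l]},\qquad l\geq1,
\end{equation}
where $K$ is precisely the matrix \eqref{eq:K}. The source $\Omega$
contributes $C_lI_l$ to $V_{[l]}$, where $C_l=C_++(-1)^lC_-$ depends only on
the parity of $l$.

Consider the modes with the parity of some $n\geq1$. Suppose that $c_k=0$
for $k\leq n$ and that $V_{[l]}=C_nI_l$ for $l>n$. The equations with $l>n$
are then solved by applying $G_{n+2}$, and the equation with $l=n$
determines $V_{[n]}$. By the definitions of $\cI_n$ and $Y_n$,
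\begin{equation}\label{eq:Solve}
c_{n+2}=C_n\,\cI_{n+2},\qquad V_{[n]}-C_nI_n=-C_nY_n .
\end{equation}

Take first $\alpha=1$, where $f$ starts with $c_{L+1}=g^{-L-1}A_1$. We can
apply \eqref{eq:Solve} with $n=L$ and with $n=L-1$. For $n=L$ the polynomial
in $V_1$ does not contribute, so $C_LY_L=0$. Since $Y_L>0$, this forces
$C_L=0$. For $n=L-1$ the polynomial contributes $g^{L-1}W_1$, and we obtain
\begin{equation}\label{eq:Sol1}
\frac{A_1}{W_1}=-g^{2L}\,\frac{\cI_{L+1}}{Y_{L-1}}\,.
\end{equation}

Now take $\alpha=2$, where $f$ starts with $c_L=g^{-L}A_2$. Because $C_L=0$,
the only source for the modes $l=L,L+2,\ldots$ is $V_{[L]}=g^LW_2$. Hence
$c_L=(G_L)_{LL}V_{[L]}$, or
\begin{equation}\label{eq:Sol2}
\frac{A_2}{W_2}=g^{2L}R_L .
\end{equation}

We insert \eqref{eq:Sol1} and \eqref{eq:Sol2} into \eqref{eq:Charges} at
$M\to0$ and use the recursion \eqref{eq:Rec}:
\begin{equation}
\frac{\sigma_L}{2+\sigma_L}=\frac{\cI_{L+1}}{R_LY_{L-1}}
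=\frac{\cI_{L+1}}{(2L/\sqrt\lambda)\,\cI_L+\cI_{L+1}}\,.
\end{equation}
Solving for $\sigma_L$ gives \eqref{eq:Main}. The slope is finite and
positive for all $\lambda>0$, and it reduces to \eqref{eq:Basso} for
$s\to0$.

\subsection{Effective Length}

The slope can be rewritten in terms of two-point functions alone. Equation
\eqref{eq:Rec} with $n=L+1$, combined with \eqref{eq:Toda}, gives
\begin{equation}\label{eq:CF}
\sigma_L\,(2+\sigma_{L+1})
=\frac{\lambda}{L(L+1)}\,\frac{R_{L+1}}{R_L}
=\frac{\lambda}{\ell_L\ell_{L+1}}\,.
\end{equation}
This generates a continued fraction for $\sigma_L$. Next, the difference of
\eqref{eq:Der} for $n=L+1$ and $n=L$ reads
$g\partial_g\log\sigma_L=\ell_{L+1}(2+\sigma_{L+1})-\ell_L(2+\sigma_L)$.
With \eqref{eq:CF} it becomes a Riccati equation,
\begin{equation}\label{eq:Riccati}
g\partial_g\sigma_L=\frac{\lambda}{\ell_L}-\ell_L\,\sigma_L(2+\sigma_L),
\qquad \ell_L=L+\lambda\partial_\lambda\log R_L .
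\end{equation}
The untwisted slope $\sigma_L^0$ obeys the same equation with $\ell_L=L$.
The entire effect of wrapping is thus to replace the length by the
coupling-dependent length $\ell_L$.

The effective length satisfies $L-1\leq\ell_L\leq L$. Indeed, by
\eqref{eq:Block}, $1/(LR_L)$ is the minimum of
$\langle\varphi,\varphi\rangle$ over $J_L+H_{L+2}$. In the variable $z=2gt$
this set does not depend on $g$, and the weight is $1+\chi(z/2g)$. Since
$\chi$ is decreasing, $R_L$ decreases with $g$. Since
$t^2(1+\chi)=(1-s)t^2+s\,t^2\coth^2(t/2)$ is increasing, $g^2R_L$ increases
with $g$. This proves both inequalities.

The right-hand side of \eqref{eq:Riccati} decreases with $\ell_L$, and all
slopes vanish at $g=0$. Comparison with the equations for the constant
lengths $L$ and $L-1$ therefore gives
\begin{equation}\label{eq:Bounds}
\sigma^0_L\;\leq\;\sigma_L\;\leq\;\sigma^0_{L-1}
\end{equation}
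for every coupling and every twist.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weak and Strong Coupling}
\label{sec:Tests}

\subsection{Higher Loops}

Expanding the Bessel functions in \eqref{eq:K} gives
\begin{equation}
K_{nn}=8ns\sum_{p\geq n}(-1)^{p-n}\binom{2p}{p}
\frac{(2p-1)!\,\zeta(2p-1)}{(p-n)!\,(p+n)!}\,g^{2p},
\end{equation}
and $1/R_n=1+K_{nn}+O(g^{4n+4})$. From \eqref{eq:CF} we obtain
\begin{align}
\frac{\sigma_L}{\sigma^0_L}=1&+4s\binom{2L}{L}\zeta(2L-1)\,g^{2L}
\nonumber\\
&-4s(2L+1)\binom{2L+2}{L+1}\zeta(2L+1)\,g^{2L+2}+O(g^{2L+4}),
\label{eq:Weak}
\end{align}
where $\sigma_L^0=8\pi^2g^2/(L(L+1))+O(g^4)$. In particular, the first
wrapping corrections for the two shortest operators are
\begin{equation}\label{eq:LO}
\sigma_2-\sigma_2^0=32\pi^2\zeta(3)\,s\,g^6+\ldots,\qquad
\sigma_3-\sigma_3^0=\tfrac{160}{3}\pi^2\zeta(5)\,s\,g^8+\ldots .
\end{equation}

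De Leeuw and {\L}ukowski obtained the leading wrapping corrections for these
two lengths as functions of even $M$. They considered the $\beta$-deformed
theory, where the twist is \eqref{eq:Twist} with $\tau=L\beta$. In our
normalization of $g$, and for even $M$, eqs.~(1.1) and (1.2) of \cite{dLL}
read
\begin{align}
L=2:&\quad -128\,s\,g^6\,\frac{S_1(M)\,S_{-2}(M)}{M(M+1)}\,,\\
L=3:&\quad 256\,s\,g^8\,\frac{S_1}{M+1}
\Bigl(\tfrac52\zeta(5)-\zeta(3)S_2+\tfrac14S_5-\half S_{2,3}\Bigr).
\end{align}
The harmonic sums in the second line have the argument $M/2$. At small
argument $S_1(M)\simeq\pi^2M/6$ and $S_{-2}(M)\simeq-3\zeta(3)M/2$, and the
other sums vanish too. This reproduces both numbers in \eqref{eq:LO}.

The leading term of \eqref{eq:Weak} can be checked for all $L$. In the
twisted L\"uscher formula \cite{AdLvT,dLL}, the transfer matrix of the
untwisted wing is proportional to $\delta D$. To first order in $M$ we may
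therefore replace the Baxter polynomial by $1$. For a mirror bound state $Q$
the twisted wing then gives $4sQ$, and the untwisted wing gives
$-\half\delta D\,Q/(u^2+Q^2/4)$. The correction to the energy is
\begin{equation}
\frac{2s\,\delta D}{\pi}\sum_{Q\geq1}\int_{-\infty}^\infty du\,
\frac{Q^2g^{2L}}{(u^2+Q^2/4)^{L+1}}
=4s\binom{2L}{L}\zeta(2L-1)\,g^{2L}\,\delta D,
\end{equation}
in agreement with \eqref{eq:Weak}.

Higher orders follow from \eqref{eq:CF} with little effort. As an example,
the twist-two slope through six loops is given by
\begin{align}
\frac{\sigma_2}{\sigma_2^0}=1&+24s\,\zeta(3)\,g^4-400s\,\zeta(5)\,g^6
+s\Bigl(5600\,\zeta(7)-\tfrac{80}{3}\pi^2\zeta(5)\Bigr)g^8
\nonumber\\
&-s\Bigl(75600\,\zeta(9)-\tfrac{1960}{3}\pi^2\zeta(7)
-\tfrac{128}{9}\pi^4\zeta(5)\Bigr)g^{10}
\nonumber\\
&-1920s^2\,\zeta(3)\zeta(5)\,g^{10}+O(g^{12}).
\end{align}
The last term is the first effect of double wrapping.

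\subsection{Quantum Strings}

A test involving all wrapping orders is provided by the semiclassical limit
$\lambda\to\infty$ at fixed $\cJ=L/\sqrt\lambda$. For $k,l$ near $L$ we
insert the Debye approximation into \eqref{eq:K}, set
$2gt=L/\cos\vartheta$, and drop rapidly oscillating terms. The result is a
Toeplitz matrix,
\begin{equation}
K_{kl}\to\frac2\pi(-1)^{(k-l)/2}\int_0^{\pi/2}d\vartheta\,
\chi\Bigl(\frac{2\pi\cJ}{\cos\vartheta}\Bigr)\cos\bigl((k-l)\vartheta\bigr).
\end{equation}
Szeg\H{o}'s formula for the corner element of the inverse gives
\begin{equation}
\log R_L\to-\frac2\pi\int_0^{\pi/2}d\vartheta\,
\log\Bigl[1+\chi\Bigl(\frac{2\pi\cJ}{\cos\vartheta}\Bigr)\Bigr].
\end{equation}
The function $1+\chi=(\cosh t-\cos2\pi\tau)/(\cosh t-1)$ is proportional to
the product of $(t^2+4\pi^2(n+\tau)^2)/(t^2+4\pi^2n^2)$ over all integers
$n$. We apply $g\partial_g=-\cJ\partial_\cJ$ and integrate term by term:
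\begin{equation}
\ell_L\to L+\cJ\,\Sigma,\qquad
\Sigma=\sum_{n\in\Integers}\Bigl(\frac1{\cE_{n+\tau}}-\frac1{\cE_n}\Bigr),
\qquad \cE_n=\sqrt{\cJ^2+n^2}\,.
\end{equation}
At leading order \eqref{eq:Riccati} gives
$1+\sigma_L=(1+\lambda/\ell_L^2)^{1/2}$. The derivative term does not depend
on the twist at the first subleading order. Hence
\begin{equation}\label{eq:Semi}
\sigma_L-\sigma_L^0
=-\frac{\Sigma}{\sqrt\lambda\,\cJ\sqrt{1+\cJ^2}}+O(1/\lambda).
\end{equation}

We now compute the same quantity in the sigma model. The dual state is the
folded string in $AdS_3\times S^1$, which lies on the fixed locus of the
orbifold. Its classical energy does not depend on $\tau$. Its fluctuations
are those of \cite{FT,FPPV}, except that four bosons on $S^5$ and four
fermions have mode numbers $n\pm\tau$. These bosons have squared mass
$\cJ^2$. The fermions have squared mass $\cJ^2+\rho'^2$, where $\rho$ is the
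radial profile of the string. They also feel a connection term, which shifts
their frequencies in opposite directions and cancels in the sum at first
order in $M$.

For a short string $\rho$ is a single harmonic, and its spin is
$M=\sqrt\lambda\,\sqrt{1+\cJ^2}\,\langle\rho'^2\rangle$, where the brackets
denote the average along the string. In first-order perturbation theory each
fermionic frequency exceeds the bosonic one by
$\langle\rho'^2\rangle/(2\cE_{n\pm\tau})$. Worldsheet energies are converted
to target space energies by the factor $1/\cJ$. The twist therefore changes
the one-loop energy by
\begin{equation}
-\frac{4}{2\cJ}\sum_{n\in\Integers}\frac{\langle\rho'^2\rangle}{2}
\Bigl(\frac1{\cE_{n+\tau}}-\frac1{\cE_n}\Bigr)
=-\frac{M\,\Sigma}{\sqrt\lambda\,\cJ\sqrt{1+\cJ^2}}\,.
\end{equation}
This matches \eqref{eq:Semi} as a function of both $\cJ$ and $\tau$.

\subsection{Short Strings}

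At fixed $L$ and $\tau$, the two-point function has the strong coupling
expansion \cite{BKT,KT,BMS}
\begin{equation}
R_L=\frac{4\pi^2L(L-1)}{s\,\lambda}
\Bigl(1+\frac{2(L-1)\eta}{\sqrt\lambda}+O(1/\lambda)\Bigr),\qquad
\eta=\psi(\tau)+\psi(1-\tau)-2\psi(1),
\end{equation}
where $\psi$ is the digamma function. For the $\Integers_2$ orbifold
$\eta=-4\log2$. The effective length is
$\ell_L=(L-1)(1-\eta/\sqrt\lambda+\ldots)$, and the positive solution of
\eqref{eq:Riccati} is
\begin{equation}\label{eq:Strong}
1+\sigma_L=\frac{\sqrt\lambda+\eta-\half}{L-1}+O(\lambda^{-1/2}).
\end{equation}
The asymptotic Bethe ansatz gives $\sqrt\lambda/L$, and so it misses even
the leading term. We also see that the upper bound in \eqref{eq:Bounds} is
approached at strong coupling.

The denominator $L-1$ has a simple explanation. On our states the quadratic
Casimir of the unbroken $\alg{su}(2,2|2)$ is proportional to
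$(D-1)^2-(L-1)^2+M^2$. Equation \eqref{eq:Strong} states that
\begin{equation}\label{eq:Regge}
(D-1)^2-(L-1)^2=M\bigl(2\sqrt\lambda+2\eta-1+O(\lambda^{-1/2})\bigr)+O(M^2).
\end{equation}
The leading term is the flat space Regge trajectory, with the correct
tension for every $L$. The asymptotic slope would instead produce the
$L$-dependent coefficient $2\sqrt\lambda\,(L-1)/L$.

One can extrapolate to integer spin following \cite{Basso}. This requires an
additional assumption which we have not derived: that the higher powers of
$M$ contribute only the classical term $\frac32M^2$ to \eqref{eq:Regge}
through order $\lambda^0$. For the twisted partner of the Konishi state,
$L=M=2$, it leads to the conjecture
\begin{equation}\label{eq:Konishi}
D=2\lambda^{1/4}+1+\bigl(\tfrac54+\eta\bigr)\lambda^{-1/4}+\ldots .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
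\section{Generalizations}

The orbifold entered our derivation only through the matrix
\eqref{eq:Twist}. For an arbitrary finite group $\Gamma\subset\grp{SU}(4)$,
a twisted sector is described by a chain twisted by one group element,
projected onto the invariants of its centralizer \cite{Solovyov}. An element
of $\grp{SU}(3)$ which fixes one of the three complex scalars is conjugate
to \eqref{eq:Twist}. Hence \eqref{eq:Main} holds in every such sector, for
those lengths $L$ which survive the projection. This covers all twisted
sectors of the $\superN=2$ quiver theories of ADE type at the orbifold
point. It also covers the sectors of $\superN=1$ orbifolds which have a
fixed circle in $S^5$.

In the $\beta$-deformed theory with real $\beta$, the operators
$\Tr\mathcal{D}^M\mathcal{Z}^L$ feel the same twist with $\tau=L\beta$
\cite{AdLvT,dLL}. Their exact slope is \eqref{eq:Main} with
$s=\sin^2\pi L\beta$. The same value of $s$ must be used in $\cI_L$ and
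$\cI_{L+1}$.

Equation \eqref{eq:Strong} shows that the limits $\tau\to0$ and
$\lambda\to\infty$ do not commute. The crossover occurs in long quivers,
where $\lambda\to\infty$ at fixed $z=\tau\sqrt\lambda$. In this regime
$R_L=4L(L-1)I_L(z)/(z^2I_{L-2}(z))$ \cite{KT}. Then \eqref{eq:Riccati} gives
\begin{equation}
\sigma_L\simeq\frac{\sqrt\lambda}{\ell_L}
=\frac{\sqrt\lambda}{L-1}\,\frac{I_L(z)\,I_{L-2}(z)}{I_{L-1}(z)^2}\,.
\end{equation}
This interpolates between $\sqrt\lambda/L$ at small $z$ and
$\sqrt\lambda/(L-1)$ at large $z$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and Outlook}

We have solved the twisted QSC to first order in the spin and obtained the
slope of twisted $\alg{sl}(2)$ operators with all wrapping corrections
included. The answer agrees with the three-loop twist-two and four-loop
twist-three results, with the L\"uscher formula at every length, and with
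the one-loop energy of the short folded string.

The linearized spectral curve \eqref{eq:Master} contains the same kernel as
the localization matrix model, although no input from localization was used.
The connection can be stated without any reference to integrability. By
\eqref{eq:Der},
\begin{equation}
1+\half\sigma_L=\frac{\partial_g\log\bigl(g^L\cI_L\bigr)}
{\partial_g\log\bigl(g^{2L}R_L\bigr)}\,.
\end{equation}
When the coupling appears only in front of the action, the arguments of the
two logarithms are the correlators of $\Tr\gamma^T\mathcal{Z}^L$ with the
twisted Wilson loop and with its own conjugate. A field theory derivation of
this relation would be valuable. It might extend to quivers with unequal
couplings, where localization still applies but no spectral curve is known.

Our result is restricted to the linear term in the spin. The next order
should be accessible by the method of \cite{GLSV}, with \eqref{eq:Master} as
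the linear problem to be inverted at each step. It would test the assumption
behind \eqref{eq:Konishi}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
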